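\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Rc}{R_{\rm cl}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[power lower bounds for ranks of universal lattices]
{power lower bounds for ranks of universal lattices in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$. We show that for $100\%$ of the monic totally real integer
polynomials of degree $d$, ordered by height, every universal quadratic
lattice over the field of a root has rank at least an explicit power of
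the discriminant. We also prove a power lower bound for every totally
real field of degree $d$ without a subfield of index $2$ which has
principal different or odd class number.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a totally real number field of degree $d$ and
discriminant $\Delta_F$. We write $\OF$ for its ring of integers and
$\OF^+$ for the set of totally positive elements of $\OF$. By a {\it
positive definite $\OF$-lattice} we mean a finitely generated
torsion-free $\OF$-module $L$ with a quadratic map $Q$ which takes every
nonzero vector into $\OF^+$. The symmetric bilinear form $B$ with
$B(v,v)=Q(v)$ then takes values in $\frac12\OF$, and $L$ is called {\it
classic} when these values lie in $\OF$.

Such a lattice is {\it universal} if each element of $\OF^+$ is a value
of $Q$. The sum of four squares over $\z$ is the oldest example. Classic
universal lattices exist over every $F$, as a consequence of the theorem
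of Hsia, Kitaoka and Kneser \cite{HKK}. We denote by $R(F)$ the least
rank of a universal $\OF$-lattice, and by $\Rc(F)$ the least rank of a
classic one.

Small ranks are known to be exceptional in several senses. Kala,
Kominers, Oller and Yatsyna \cite{KKOY} recently proved Kitaoka's
conjecture by showing that classic universal ternary forms exist only
over $\q(\sqrt2)$, $\q(\sqrt3)$ and $\q(\sqrt5)$. Among real quadratic
fields, $R(F)\le 8$ holds infinitely often by B. M. Kim \cite{Kim},
whereas $R(F)\le7$ holds only finitely often by B. M. Kim, M.-H. Kim and
Park \cite{KKP}. In the other direction, $R(F)$ was shown to be unbounded
in degree $2$ by Blomer and Kala \cite{BK,K16}, in degree $3$ by Yatsyna
\cite{Y19}, and in all degrees divisible by $2$ or $3$ by Kala
\cite{K23}.

One expects that $R(F)$ is usually as large as a power of $\Delta_F$.
Bounds of this kind for almost all real quadratic fields are given by
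Kala, Yatsyna and \.Zmija \cite{KYZ}, and for almost all multiquadratic
fields by Man \cite{Man}. Oller \cite{O} obtained such bounds for all
cubic fields of unit signature rank $3$ and for almost all those of
signature rank $2$. In arbitrary degree, Yatsyna \cite{Y26} proved
$\Rc(F)\gg\Delta_F^{1/2}$ and $R(F)\gg\Delta_F^{1/4}$ for cyclic fields of
prime conductor, and Oller \cite{O} proved the same for primitive fields
whose different has a totally positive generator. (A field is {\it
primitive} if $\q$ is its only proper subfield.) Both proofs use a
totally positive generator $\delta$ of the codifferent and count the
minimal vectors of the definite form $\tr(\delta Q)$, as in
\cite{Y19,KT}. They leave open whether a power lower bound holds for the
field of a typical polynomial of degree $d$, or even for every monogenic
cubic field.

In this paper, we answer both questions affirmatively. Put
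$$\kappa_d:=\frac{\floor{(d-1)^2/4}}{d(d-1)},$$
so that $\kappa_d\ge\frac16$ for $d\ge3$ and $\kappa_d\to\frac14$ as
$d\to\infty$. We show that for every $d\ge3$ and $\varepsilon>0$,
$$\Rc(F)\ge\Delta_F^{\kappa_d-\varepsilon}\qquad\text{and}\qquad
R(F)\ge\Delta_F^{\kappa_d/2-\varepsilon}$$
for the fields defined by $100\%$ of the monic totally real integer
polynomials of degree $d$, ordered by height (Theorems \ref{classic} and
\ref{nonclassic}). We also give a criterion for an individual field to
satisfy $R(F)\gg\Delta_F^{\tau_d}$ with $\tau_d>0$ (Theorem
\ref{general}). It applies to every field of odd degree which is
monogenic or has odd class number, and to every primitive field of
signature rank at least $2$. The main point is that $\tr(\delta Q)$ need
not be definite. It is enough to represent many integers which are very
small at the embeddings where $\delta$ is negative.

\section{Lemmas}

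\begin{lem}\label{basic}
Let $v,w$ be vectors of a positive definite $\OF$-lattice, let $\sigma$
be a real embedding of $F$, and suppose that $\sigma Q(v)\le Y$ and
$\sigma Q(w)\le Y$. Then

\noindent $(1)$ \ $\sigma Q(v-w)\le 4Y$\,;

\noindent $(2)$ \ $|\sigma Q(v)-\sigma Q(w)|\le 2\sqrt{Y\cdot\sigma Q(v-w)}$.
\end{lem}

Both parts follow at once from the triangle inequality for
$\sqrt{\sigma Q}$.

\medskip

We first consider fields given by a polynomial. Let $d\ge3$ and
$H,M\ge1$. Let $f\in\z[x]$ be monic and irreducible of degree $d$ with
real roots $\theta_1>\dots>\theta_d$, and let $F=\q(\theta)$, where
$f(\theta)=0$. We call $f$ {\it $(H,M)$-good} if
$$H/M\le\theta_i-\theta_j\le H\quad(i<j)\qquad\text{and}\qquad
[\OF:\z[\theta]]\le M.$$
For such $f$ we identify an element of $F$ with the rational polynomial
$\alpha$ of degree less than $d$ which expresses it in terms of $\theta$.
Its conjugates are the numbers $\alpha(\theta_i)$. A nonzero coefficient
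of an element of $\OF$ has absolute value at least $1/M$. In particular,
the coefficients of $x^{d-1}$ in the elements of $\OF$ form a group
$\frac1m\z$ with $1\le m\le M$. We define
$$\ell(\alpha):=m\cdot(\text{the coefficient of $x^{d-1}$ in }\alpha),$$
so that $\ell(\OF)=\z$.

If $g$ is a real polynomial of degree at most $k$ and $S$ is a set of
$k+1$ roots of $f$, then Lagrange interpolation gives
\begin{equation}\label{lagrange}
\text{the coefficient of $x^k$ in $g$}\ =\
\sum_{s\in S}\frac{g(s)}{\prod_{s'\in S\setminus\{s\}}(s-s')}.
\end{equation}
The denominators alternate in sign, and their absolute values lie between
$(H/M)^k$ and $H^k$. Taking $k=d-1$, we get $\ell=\ell_+-\ell_-$, where
$$\ell_+(\alpha):=m\sum_{i\ \rm odd}\frac{\alpha(\theta_i)}{|f'(\theta_i)|},
\qquad
\ell_-(\alpha):=m\sum_{i\ \rm even}\frac{\alpha(\theta_i)}{|f'(\theta_i)|}.$$
In statements about $(H,M)$-good polynomials, implied constants depend
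only on $d$ and $M$. We put $\nu:=\floor{(d-1)^2/4}$.

\begin{lem}\label{family}
Let $f$ be $(H,M)$-good, with $H$ sufficiently large in terms of $d$ and
$M$. Then there is a finite set $\mathcal A\subset\OF^+$ with $|\mathcal
A|\gg H^\nu$ such that

\noindent $(1)$ \ $\ell(\alpha)=1$ and $\ell_-(\alpha)\ll1/H$ for all
$\alpha\in\mathcal A$\,;

\noindent $(2)$ \ if two vectors $v,w$ of a positive definite
$\OF$-lattice represent distinct elements of $\mathcal A$, then
$\ell(Q(v-w))\ge1$.
\end{lem}

\begin{proof}
Let $q:=\floor{d/2}$, so that $d-1\le2q\le d$. Define real polynomials
$$A_k:=\prod_{j=1}^k(\theta_{2j}-x)\quad(0\le k\le q),\qquad
A_k:=A_qA_{k-q}\quad(q<k\le d-1).$$
Then $A_k$ has degree $k$ and leading coefficient $(-1)^k$, and
$|A_k(\theta_i)|\le H^k$ for all $i$. For $1\le j\le q$, the value
$A_k(\theta_{2j})$ is positive if $k<j$ and is zero if $k\ge j$. The
monic polynomial $P:=(-1)^{d-1}A_{d-1}$ equals $A_q^2$ when $d$ is odd
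and $(x-\theta_d)A_{q-1}^2$ when $d$ is even. Hence
$P(\theta_i)\ge(H/M)^{d-1}$ for odd $i$.

We fix a small real number $0<\eta<1$ and a large positive integer $D$,
both depending only on $d$ and $M$, and we assume $\eta H\ge D$. Except
in the lower bound for $|\mathcal A|$, the implied constants below do not
depend on $\eta$ or $D$. Take $\omega\in\OF$ with $\ell(\omega)=1$. Every
element
$$\alpha\in\omega+\z+D(\z x+\dots+\z x^{d-2})\subset\OF$$
has $\ell(\alpha)=1$, and can be written uniquely as
$\alpha=P/m+\sum_{k=0}^{d-2}t_kA_k$ with real $t_k$. Let $\mathcal A$
consist of those $\alpha$ for which
$$0<t_0\le1,\qquad 0<t_k\le\eta H^{\min(k,\,d-1-k)}\quad(1\le k\le d-2).$$
When the coefficients of $x^{k+1},\dots,x^{d-2}$ in $\alpha$ are fixed,
$t_k$ runs through a coset of $D\z$ if $k\ge1$, and through a coset of
$\z$ if $k=0$. Since $\sum_{k=1}^{d-2}\min(k,d-1-k)=\nu$, we get
$|\mathcal A|\gg H^\nu$. We also see that the difference of two distinct
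elements of $\mathcal A$ is nonconstant, so its leading coefficient is a
nonzero multiple of $D$.

Let $\alpha\in\mathcal A$. All its conjugates are $O(H^{d-1})$. For odd
$i$,
$$\alpha(\theta_i)\ge M^{-d}H^{d-1}-d\eta H^{d-1}>0$$
if $\eta$ is small. At the remaining roots we have
$\alpha(\theta_{2j})=\sum_{k<j}t_kA_k(\theta_{2j})$, and so
\begin{equation}\label{even}
0<\alpha(\theta_2)\le1,\qquad
0<\alpha(\theta_{2j})\le d\eta H^{2j-2}\quad(2\le j\le q).
\end{equation}
Thus $\alpha\in\OF^+$. As $2q-2\le d-2$, we also obtain
$\ell_-(\alpha)\ll1/H$, which proves (1).

For (2), put $\gamma:=Q(v-w)\in\OF^+$. By Lemma \ref{basic}(1),
$\gamma/4$ satisfies the inequalities (\ref{even}). Hence
$\ell(\gamma)>-\ell_-(\gamma)>-1$ for large $H$. Since $\ell(\gamma)$ is
an integer, it remains to exclude $\ell(\gamma)=0$. So suppose that
$\gamma$ has degree $k\le d-2$.

Assume first that $k\ge1$. Then $\gamma(\theta_i)\le4d\eta H^k$ for all
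even $i\le k+2$. Apply (\ref{lagrange}) to the vanishing coefficient of
$x^{k+1}$ in $\gamma$, with $S=\{\theta_1,\dots,\theta_{k+2}\}$. The
terms with odd $i$ are positive and are cancelled by those with even $i$.
Therefore $0<\gamma(\theta_i)\ll\eta H^k$ for all $i\le k+2$. By
(\ref{lagrange}) again, the leading coefficient of $\gamma$ is $O(\eta)$.
Its absolute value is at least $1/M$, so this is impossible if $\eta$ is
small.

Hence $\gamma$ is a constant, and $\gamma=\gamma(\theta_2)\le4$. By Lemma
\ref{basic}(2), the polynomial $g:=Q(v)-Q(w)$ satisfies
$$|g(\theta_i)|\ll H^{(d-1)/2}\quad(1\le i\le d),\qquad
|g(\theta_{2j})|\ll H^{j-1}\quad(1\le j\le q).$$
Let $n$ be its degree. If $n<q$, take
$S=\{\theta_2,\theta_4,\dots,\theta_{2n+2}\}$, and if $n\ge q$, take for
$S$ any $n+1$ roots. In both cases $g=O(H^n)$ on $S$, so the leading
coefficient of $g$ is $O(1)$ by (\ref{lagrange}). But it is a nonzero
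multiple of $D$. For large $D$ this is a contradiction, and (2) follows.
\end{proof}

Let $\mathcal P_d(X)$ be the set of polynomials
$x^d+a_1x^{d-1}+\dots+a_d\in\z[x]$ which have $d$ distinct real roots and
whose {\it height} $\max_i|a_i|^{1/i}$ is at most $X$.

\begin{lem}\label{density}
For every $\rho>0$ there is an $M$ such that, for all large $X$, at least
$(1-\rho)|\mathcal P_d(X)|$ elements of $\mathcal P_d(X)$ are
$(4X,M)$-good.
\end{lem}

\begin{proof}
Consider all monic $f\in\z[x]$ of degree $d$ and height at most $X$. As
$X\to\infty$, the points $(a_i/X^i)_i$ equidistribute in $[-1,1]^d$, and
the points $(a_i)_i$ equidistribute modulo any fixed integer. So
$\mathcal P_d(X)$ makes up a positive proportion of these $f$, and it
suffices to bound the proportion of each kind of exception among all of
them.

Modulo each prime, a proportion at least $1/(2d)$ of the monic
polynomials of degree $d$ is irreducible. Hence the reducible $f$ have
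proportion $o(1)$.

All roots of $f$ have absolute value at most $2X$. If two of them differ
by less than $4X/M$, then $|\disc f|\le(4X)^{d(d-1)}/M^2$. The limiting
proportion of such $f$ tends to $0$ as $M\to\infty$, since the zero set
of the discriminant in $[-1,1]^d$ has measure zero.

The square of $[\OF:\z[\theta]]$ divides $\disc f$. By the tail estimate
of Bhargava, Shankar and Wang \cite{BSW}, the proportion of $f$ with
$p^2\mid\disc f$ for some prime $p>X^{1/2}$ is $o(1)$. Modulo $p$, the
discriminant hypersurface has $O(p^{d-1})$ points, of which $O(p^{d-2})$
are singular. So $p^2\mid\disc f$ holds for a proportion $O(p^{-2})$ of
the residue classes modulo $p^2$, and the primes $Y<p\le X^{1/2}$
together account for a proportion $O(1/Y)$ of the $f$. Finally, for each
$p\le Y$, the limiting proportion of $f$ with $p^n\mid\disc f$ tends to
$0$ as $n\to\infty$, since the zero set of the discriminant in $\z_p^d$
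has measure zero. Choosing $Y$, then $n$, and then $M$ large proves the
lemma.
\end{proof}

\medskip

For the rest of this section $F$ is any totally real field of degree
$d\ge2$, and implied constants depend only on $d$. The next lemma is the
usual polynomial bound for sets with few distances (cf.\ \cite{LRS}),
which needs no positivity.

\begin{lem}\label{few}
Let $L$ be a positive definite $\OF$-lattice of rank $r$, let
$v_1,\dots,v_N\in L$, and let $W$ be a $\q$-subspace of $F$. Suppose that
the classes of $Q(v_i-v_j)$ in $F/W$, for $i\ne j$, are nonzero and take
at most $s$ values. Then $N\le(dr+2)^s$.
\end{lem}

\begin{proof}
We may assume $N\ge2$. Choose a $\q$-linear map $\varphi:F\to\q$ which
vanishes on $W$ and on none of these classes. For $a\in\q$, the $N\times
N$ matrix with entries
$$\varphi(Q(v_i-v_j))-a=\bigl(\varphi(Q(v_i))-a\bigr)+\varphi(Q(v_j))
-2\varphi(B(v_i,v_j))$$
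has rank at most $dr+2$, because $L$ has $\z$-rank $dr$. Take the
entrywise product of these matrices, with $a$ running over the values of
$\varphi$ on the given classes. It has rank at most $(dr+2)^s$, and it is
a diagonal matrix with nonzero diagonal entries.
\end{proof}

We regard $\OF$ as a lattice of covolume $\sqrt{\Delta_F}$ in $\mathbb
R^d$, with the maximum norm $\|\cdot\|$. Let
$1=\lambda_1\le\dots\le\lambda_d$ be its successive minima, and choose
linearly independent $b_1=1,b_2,\dots,b_d\in\OF$ with
$\|b_i\|=\lambda_i$. Multiplication in $\OF$ restricts the gaps between
these minima, a principle used for instance in \cite{B+,V}.

\begin{lem}\label{gap}
There is a $k<d$ such that $E:=\q b_1+\dots+\q b_k$ is a subfield of $F$
and
$$T:=\lambda_{k+1}/\lambda_k\gg\Delta_F^{1/2^{d+1}}.$$
\end{lem}

\begin{proof}
Put $V_j:=\q b_1+\dots+\q b_j$. Among the $j<d$ for which $V_j$ is a
field, which include $j=1$, let $k$ maximize $\lambda_{j+1}/\lambda_j$.
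If $V_j$ is not a field, then it misses some product $b_ib_{i'}$ with
$i,i'\le j$, and so $\lambda_{j+1}\le\lambda_j^2$. Thus
$T\lambda_{j+1}\le(T\lambda_j)^2$ for every $j<d$, which gives
$\lambda_j\le T^{2^{j-1}}$. Consequently
$\sqrt{\Delta_F}\le d!\,\lambda_1\cdots\lambda_d\le d!\,T^{2^d}$.
\end{proof}

We write $\OF^\vee:=\{\xi\in F\mid\tr(\xi\OF)\subseteq\z\}$ for the
codifferent, which is the inverse of the different.

\begin{lem}\label{box}
Let $E$ and $k$ be as in Lemma \ref{gap}, and select one extension to $F$
of each embedding of $E$. Then the embeddings of $F$ can be numbered
$\sigma_1,\dots,\sigma_d$, with the selected ones first, so that the
following hold.

\noindent $(1)$ \ There are $\q$-bases $e_1,\dots,e_d\in\OF$ and
$e_1^*,\dots,e_d^*\in\OF^\vee$ of $F$ such that $e_1,\dots,e_k$ span $E$,
$\tr(e_ie_j^*)=0$ for $i\ne j$, and
$$|\sigma_ie_j|\ll\lambda_i,\qquad|\sigma_ie_j^*|\ll1/\lambda_i
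\qquad(1\le i,j\le d).$$

\noindent $(2)$ \ There is a $C\ge1$, depending only on $d$, such that
for every $y\in\mathbb R^d$ one can find $\beta\in\OF$ and
$\xi\in\OF^\vee$ with
$$|\sigma_i\beta-y_i|\le C\lambda_i,\qquad|\sigma_i\xi-y_i|\le C/\lambda_i
\qquad(1\le i\le d).$$
\end{lem}

\begin{proof}
We choose the embeddings by Gaussian elimination. At step $j$ we
construct $z_j\in b_j+\sum_{i<j}\mathbb Rb_i$ whose coordinates at
$\sigma_1,\dots,\sigma_{j-1}$ vanish, and we let $\sigma_j$ be a
coordinate at which $z_j$ has the largest absolute value. Since
$z_j\ne0$, this is a new coordinate. The vector $z_j$ is obtained from
$b_j$ by clearing the coordinate $\sigma_i$ with a multiple of $z_i$, for
$i=1,\dots,j-1$ in turn. Each such operation at most doubles the norm, so
$\|z_j\|\le2^d\lambda_j$. It follows that the $i$-th coordinate of $z_j$
is $O(\lambda_i)$ for all $i$. For $j\le k$, the vector $z_j$ lies in the
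real span of $E$, so its coordinates depend only on the restriction of
the embedding to $E$. Hence $\sigma_1,\dots,\sigma_k$ can be taken to be
the selected embeddings.

Subtracting suitable integral multiples of $b_{j-1},\dots,b_1$ from
$b_j$, we obtain $e_j\in\OF$ of the form $z_j+\sum_{i<j}t_iz_i$ with
$|t_i|\le\frac12$. Then $e_1,\dots,e_k$ span $E$, and the matrix
$U:=(\sigma_ie_j/\lambda_i)$ has bounded entries. Let $n$ be the index of
$\sum_j\z e_j$ in $\OF$. Minkowski's second theorem gives
$\lambda_1\cdots\lambda_d\le\sqrt{\Delta_F}$, whence
$$1\le n\le\frac{n\sqrt{\Delta_F}}{\lambda_1\cdots\lambda_d}=|\det U|\ll1.$$
So $U^{-1}$ also has bounded entries. We take for $(e_j^*)$ the basis
dual to $(e_j)$ under the trace form, multiplied by $n$. This proves (1).
For (2), write $y$ as a real combination of either basis and round the
coefficients to integers.
\end{proof}

\section{Main Theorems}

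We now prove the bounds announced in the introduction, beginning with
classic lattices over the field of a typical polynomial.

\begin{thm}\label{classic}
Let $d\ge3$. If $F$ is defined by an $(H,M)$-good polynomial of degree
$d$, then $\Rc(F)\gg_{d,M}\Delta_F^{\kappa_d}$. For every
$\varepsilon>0$, the proportion of $f\in\mathcal P_d(X)$ which are
irreducible and define a field $F$ with
$$\Rc(F)\ge\Delta_F^{\kappa_d-\varepsilon}$$
tends to $1$ as $X\to\infty$.
\end{thm}

\begin{proof}
For an $(H,M)$-good polynomial we have $\Delta_F\asymp H^{d(d-1)}$, and
so $\Delta_F^{\kappa_d}\asymp H^\nu$. By Lemma \ref{density}, the second
assertion therefore follows from the first. To prove the first we may
assume that $H$ is large.

Let $L$ be a universal $\OF$-lattice of rank $r$, and let $\mathcal A$ be
as in Lemma \ref{family}. For each $\alpha\in\mathcal A$ take
$v_\alpha\in L$ with $Q(v_\alpha)=\alpha$, and consider the symmetric
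integral matrix
$$\Gamma:=\bigl(\ell(2B(v_\alpha,v_\beta))\bigr)_{\alpha,\beta\in\mathcal A}.$$
Its rank is at most $dr$, and its diagonal entries equal $2$. For
$\alpha\ne\beta$, Lemma \ref{family}(2) applied to $v_\alpha$ and $\pm
v_\beta$ gives
$$2\mp\Gamma_{\alpha\beta}=\ell(Q(v_\alpha\mp v_\beta))\ge1.$$
Hence
\begin{equation}\label{offdiag}
\Gamma_{\alpha\beta}\in\{-1,0,1\}\qquad(\alpha\ne\beta).
\end{equation}
If $L$ is classic, then all entries of $\Gamma$ are even. So $\Gamma$ is
twice the identity matrix, and $dr\ge|\mathcal A|\gg H^\nu$.
\end{proof}

\begin{thm}\label{nonclassic}
Theorem \ref{classic} remains true with $R(F)$ in place of $\Rc(F)$ and
$\kappa_d/2$ in place of $\kappa_d$.
\end{thm}

\begin{proof}
We keep the notation of the last proof, in which (\ref{offdiag}) was
obtained without assuming $L$ classic. We show that $\Gamma$ is positive
semi-definite. As in \cite[Lemma 2.6]{KKP}, we use the fact that an
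integral matrix of bounded size and entries which is close to a positive
semi-definite matrix is itself positive semi-definite.

The decomposition $\ell=\ell_+-\ell_-$ gives $\Gamma=\Gamma_+-\Gamma_-$.
Here $\Gamma_+$ is positive semi-definite, and the entries of $\Gamma_-$
satisfy
$$|\ell_-(2B(v_\alpha,v_\beta))|\le\ell_-(\alpha)+\ell_-(\beta)\ll1/H.$$
So every principal submatrix of $\Gamma$ of size at most $10$ has least
eigenvalue at least $-O(1/H)$. By (\ref{offdiag}), these submatrices
belong to a fixed finite set. Hence they are all positive semi-definite
when $H$ is large. By a theorem of Vijayakumar \cite{Vi}, a signed graph
with least eigenvalue less than $-2$ has an induced subgraph on at most
$10$ vertices with the same property. Applying this to the signed graph
with adjacency matrix $\Gamma-2I$, we conclude that $\Gamma$ is positive
semi-definite.

Thus $\Gamma$ is the Gram matrix of $|\mathcal A|$ vectors of norm $2$ in
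a positive definite integral $\z$-lattice of rank $n\le dr$, and these
vectors are distinct by (\ref{offdiag}). The vectors of norm $2$ in such
a lattice form a root system with components of types $A$, $D$ and $E$,
so there are at most $4n^2$ of them. Therefore $4(dr)^2\ge|\mathcal A|\gg
H^\nu$. The assertion on proportions follows from Lemma \ref{density} as
before.
\end{proof}

Our last theorem concerns individual fields and makes no reference to a
defining polynomial.

\begin{thm}\label{general}
For each $d\ge2$ there is a $\tau_d>0$ with the following property. Let
$F$ be a totally real field of degree $d$. Suppose that for every
subfield $E\subsetneq F$ there are distinct embeddings $\sigma,\sigma'$
of $F$ which agree on $E$ and satisfy at least one of the conditions

\noindent {\rm(a)} \ $\sigma(u)\sigma'(u)<0$ for some unit $u$ of $\OF$\,;

\noindent {\rm(b)} \ $\sigma(\delta)\sigma'(\delta)>0$ for some $\delta$
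with $\OF^\vee=\delta\OF$.

\noindent Then $R(F)\gg_d\Delta_F^{\tau_d}$.
\end{thm}

\begin{proof}
Let $L$ be a universal $\OF$-lattice of rank $r$. Take $E$, $k$ and $T$
from Lemma \ref{gap}, and let $\sigma,\sigma'$ be the embeddings given
for this $E$. Apply Lemma \ref{box} with $\sigma$ among the selected
embeddings. Then $\sigma=\sigma_a$ and $\sigma'=\sigma_b$ with $a\le
k<b$. By Lemma \ref{gap}, it suffices to prove
\begin{equation}\label{goal}
\sqrt T\ll(dr+2)^s
\end{equation}
for some $s$ depending only on $d$.

\smallskip

Suppose that (a) holds. Put $\mu_i:=\max(\lambda_i,\lambda_{k+1})$. Lemma
\ref{box}(2), with $y_i=(C+2)\sgn(\sigma_iu)\mu_i$, gives $\beta\in\OF$
which has the same signs as $u$ and satisfies
$\mu_i<|\sigma_i\beta|\ll\mu_i$. For each integer $n$ with $0\le
n\le\lambda_{k+1}$, the element $u(\beta+n)$ is totally positive, so it
equals $Q(v_n)$ for some $v_n\in L$. For $n\ne n'$ put
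$$\gamma:=u^{-1}Q(v_n-v_{n'})\in\OF.$$
Then $\gamma$ has the same signs as $u$, and so $\gamma\notin E$ by (a).
By Lemma \ref{basic}(1) we have $|\sigma_i\gamma|\ll\mu_i$.

Let $j>k$. As $e_j^*$ is orthogonal to $E$ under the trace form,
$\tr_{F/E}(e_j^*)=0$. Hence for $i\le k$ the number $-\sigma_ie_j^*$ is a
sum of conjugates $\sigma_{i'}e_j^*$ with $i'>k$. It follows that
$|\sigma_ie_j^*|\ll1/\mu_i$ for all $i$. So the traces $\tr(\gamma
e_j^*)$ with $j>k$ are bounded integers. They determine $\gamma$ modulo
$E$. Lemma \ref{few} with $W=uE$ now gives
$T\le\lambda_{k+1}\le(dr+2)^s$ with $s\ll1$, and (\ref{goal}) follows.

\smallskip

Suppose that (b) holds. Replacing $\delta$ by $-\delta$ if necessary, we
may assume that $\sigma_a\delta$ and $\sigma_b\delta$ are positive. Let
$D\ge4C$ be a large constant depending only on $d$, and put
$N:=\lfloor\sqrt T/D\rfloor$. We may assume $N\ge1$. Until the last
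sentence of the proof, implied constants do not depend on $D$. For $1\le
n\le N$, let $\xi_n\in\OF^\vee$ be given by Lemma \ref{box}(2) with
$$y_i=\frac{2C\sgn(\sigma_i\delta)}{\lambda_i}\quad(i\ne b),\qquad
y_b=\frac{nD}{\sqrt T\,\lambda_a}.$$
Since $\lambda_b\ge\lambda_{k+1}\ge T\lambda_a$, the error at $\sigma_b$
is at most $D/(4\sqrt T\lambda_a)$. Thus $\xi_n$ has the same signs as
$\delta$, we have $|\sigma_i\xi_n|\ll1/\lambda_i$ for $i\ne b$ and
$\sigma_b\xi_n\le2/\lambda_a$, and
\begin{equation}\label{spacing}
|\sigma_b\xi_n-\sigma_b\xi_{n'}|\ge\frac{D}{2\sqrt T\,\lambda_a}
\qquad(n\ne n').
\end{equation}
As $\xi_n/\delta\in\OF^+$, there is $v_n\in L$ with $\delta
Q(v_n)=\xi_n$. For $n\ne n'$ put
$$\xi:=\delta Q(v_n-v_{n'})\in\OF^\vee.$$
By Lemma \ref{basic}(1), $|\sigma_i\xi|\ll1/\lambda_i$ for $i\ne b$, and
$|\sigma_b\xi|\ll1/\lambda_a$. For $j\le k$ we have $e_j\in E$, so
$|\sigma_be_j|=|\sigma_ae_j|\ll\lambda_a$. Hence the traces $\tr(\xi
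e_j)$ with $j\le k$ are bounded integers. They determine
$\tr_{F/E}(\xi)$, which therefore takes $O(1)$ values.

We claim that $\tr_{F/E}(\xi)\ne0$. Otherwise
$-(\sigma_a\xi+\sigma_b\xi)$ is a sum of conjugates $\sigma_i\xi$ with
$i>k$ and $i\ne b$. Since $\sigma_a\xi$ and $\sigma_b\xi$ are both
positive, this gives
$$0<\sigma_b\xi\ll\frac1{\lambda_{k+1}}\le\frac1{T\lambda_a}.$$
By Lemma \ref{basic}(2),
$$|\sigma_b\xi_n-\sigma_b\xi_{n'}|\le
2\sqrt{2\sigma_b\xi/\lambda_a}\ll\frac1{\sqrt T\,\lambda_a}.$$
For large $D$ this contradicts (\ref{spacing}), and the claim is proved.
Lemma \ref{few} with $W=\{\gamma\in F\mid\tr_{F/E}(\delta\gamma)=0\}$ now
gives $N\le(dr+2)^s$ with $s\ll1$, and (\ref{goal}) follows.
\end{proof}

Recall that the {\it signature rank} of $F$ is the $\mathbb
F_2$-dimension of the group of sign vectors of the units of $\OF$.

\begin{cor}\label{cases}
A totally real field $F$ of degree $d\ge3$ satisfies
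$R(F)\gg_d\Delta_F^{\tau_d}$ in each of the following cases.

\noindent $(1)$ \ $F$ has no subfield of index $2$, and its different is
principal. The latter holds whenever $F$ is monogenic.

\noindent $(2)$ \ The signature rank of $F$ exceeds the degree of every
proper subfield. This holds if $F$ is primitive and has a unit which is
neither totally positive nor totally negative.

\noindent $(3)$ \ $F$ has no subfield of index $2$, and its class number
is odd.
\end{cor}

\begin{proof}
Let $E\subsetneq F$. In case (1), an embedding of $E$ has at least three
extensions to $F$. A generator of $\OF^\vee$ has the same sign at two of
them, so (b) holds. If $\OF=\z[\theta]$ and $f$ is the minimal polynomial
of $\theta$, then $f'(\theta)$ generates the different.

If (a) fails for all pairs of embeddings which agree on $E$, then the
signature rank of $F$ is at most $[E:\q]$. This proves (2).

The theorem of Armitage and Fr\"ohlich \cite{AF} states that the
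signature rank is at least $\lceil d/2\rceil$ minus the $2$-rank of the
class group. In case (3) it is therefore at least $d/2$, while
$[E:\q]\le d/3$. So (3) follows from (2).
\end{proof}

\begin{rmk}
Some hypothesis is needed in Theorem \ref{general}, as the real quadratic
fields of \cite{Kim} show. The exponent $\tau_d$ given by the proof is
effective but very small, and we do not know whether $\kappa_d$ is
optimal. Nor do we obtain a power bound for $100\%$ of the fields of
degree $d$ ordered by discriminant. For $d\ge3$, the primitive fields not
covered by Corollary \ref{cases} are exactly those whose different is not
principal and whose units are all totally positive or totally negative.
\end{rmk}

\end{document}
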